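# A Short Completeness Proof for the Calculus of Conditional Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres-Ruiz, Piedeleu, Silva and Zanasi axiomatised the equivalence of string diagrams that combine Boolean and Gaussian random variables. We give a short proof of their completeness theorem. A Shannon expansion lets us rewrite any two diagrams as Boolean circuits driving one and the same selector of Gaussian maps. Since distinct Gaussian maps are linearly independent, equivalent diagrams have equivalent Boolean parts. The proof needs no canonical forms, no disintegration and no rearrangement of convex sums. It also shows that four of the ten mixed axioms are redundant, and that the naturality scheme is needed only on generators.

## 1 Introduction

A Gaussian mixture can be described in many ways. Its components may be reordered, repeated or nested, and its noise may be drawn before or after a component is chosen. An equational theory of mixtures should derive all such equivalences from a few local rules.

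Torres-Ruiz, Piedeleu, Silva and Zanasi [13] gave such a theory. Their diagrams join probabilistic Boolean circuits [9] to Gaussian circuits [11] through one new gate, an if-then-else with a Boolean guard and real branches. Their main theorem says that the equations of the two fragments, together with ten axioms for this gate, derive exactly the valid equations.

Their proof uses three layers of normal forms: convex cascades, decision trees of cascades, and disintegrations with a convention on null events. Each is shown to be unique. Existence is proved by two inductions over the generators, with further inductions inside several cases.

The main result of this paper is a direct proof of the same theorem, from fewer axioms. We compare two diagrams with each other instead of normalising each separately, in three steps.

1. Circuits with real outputs and no coin tosses can be compared one Boolean input at a time, by Shannon expansion.
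2. Consequently, any two circuits of the same type can be written as Boolean circuits followed by a common selector of distinct Gaussian maps.
3. By linear independence, the semantics of the whole determines that of the Boolean part.

The main obstacle is that a Gaussian sample cannot be copied into two branches as a constant can. We handle this with one equation, which replaces a sample by a choice between two fresh samples. The rest of step 1 is ordinary term algebra. As in [13], the equations of the two fragments are part of the theory under study. We use no lemma of that paper.

Several ingredients are borrowed. Case splitting on guards and identifiability of mixtures both underlie [13]. A selector driven by a one-hot index appears there in the proof that every mixture is definable; here it is used for completeness. Shannon expansion [10] is standard in the algebra of conditionals [2, 8], and the view of guards as a Boolean action is developed by Bergman [1]. The independence argument follows Teicher [12] and Yakowitz and Spragins [14]. Bonchi and Cioffo [3, 4] obtain streamlined completeness proofs for probabilistic Boolean circuits by passing to the richer language of tape diagrams. We stay within the original syntax.

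**Outline.** Section 2 gives the probabilistic background. Sections 3 and 4 recall the syntax and semantics, and Section 5 the axioms. Section 6 proves completeness and Section 7 concludes. The appendices contain the proofs of all auxiliary statements.

## 2 Background on Probability Theory

### 2.1 Stochastic kernels

A *stochastic kernel* $f$ from $X$ to $Y$ assigns to each $x\in X$, measurably, a probability measure $f(\cdot\mid x)$ on $Y$. Kernels form a symmetric monoidal category (SMC) $\mathsf{Stoch}$, with composition given by integration and monoidal product by product measures [6]. We need only finite products of $\mathbb B=\{\mathsf T,\mathsf F\}$ and $\mathbb R$.

### 2.2 Gaussian maps and their mixtures

A *Gaussian map* from $\mathbb R^m$ to $\mathbb R^n$ is a kernel
$$\gamma(\cdot\mid x)=\mathcal N_n(Ax+\mu,\Sigma),$$
where $\Sigma$ is symmetric positive semidefinite and may be singular. Gaussian maps are closed under composition and product. A *conditional Gaussian mixture* is a kernel from $\mathbb B^p\times\mathbb R^m$ to $\mathbb B^q\times\mathbb R^n$ of the form
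$$f(\{b\}\times Y\mid a,x)=\sum_{i=1}^N w(b,i\mid a)\,\gamma_i(Y\mid x),$$
where $w$ is a kernel between finite sets and the $\gamma_i$ are Gaussian maps. The next proposition is the only analytic fact we need.

**Proposition 1 (Independence).** *Let $\gamma_1,\dots,\gamma_N$ be pairwise distinct Gaussian maps from $\mathbb R^m$ to $\mathbb R^n$, and let $\lambda_1,\dots,\lambda_N\in\mathbb R$. If $\sum_i\lambda_i\gamma_i(Y\mid x)=0$ for all $x$ and all Borel sets $Y$, then every $\lambda_i$ is zero.*

## 3 String Diagrammatic Syntax

*Circuits* are the morphisms of the free strict SMC on two colours $\mathsf B,\mathsf R$ and the generators below. We write $c;d$ for sequential composition, $c\otimes d$ for parallel composition, and $\varepsilon$ for the empty word.

- **Boolean generators:** $\mathsf{del}_{\mathsf B}:\mathsf B\to\varepsilon$, $\ \mathsf{copy}_{\mathsf B}:\mathsf B\to\mathsf{BB}$, $\ \wedge:\mathsf{BB}\to\mathsf B$, $\ \neg:\mathsf B\to\mathsf B$, and $\mathsf{flip}_p:\varepsilon\to\mathsf B$ for $p\in[0,1]$.
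- **Gaussian generators:** $\mathsf{del}_{\mathsf R}:\mathsf R\to\varepsilon$, $\ \mathsf{copy}_{\mathsf R}:\mathsf R\to\mathsf{RR}$, $\ +:\mathsf{RR}\to\mathsf R$, scalars $k:\mathsf R\to\mathsf R$ for $k\in\mathbb R$, and $0,1,\mathsf{norm}:\varepsilon\to\mathsf R$.
- **The mixed generator:** $\mathsf{if}:\mathsf{BRR}\to\mathsf R$.

*Boolean circuits* and *Gaussian circuits* use only the corresponding colour and generators. Copying and discarding extend to words in the usual way. The circuit $\mathsf{if}_n:\mathsf B\mathsf R^n\mathsf R^n\to\mathsf R^n$ consists of $n$ gates sharing one guard, with $\mathsf{if}_0=\mathsf{del}_{\mathsf B}$. We often omit the subscript.

We write $\mathsf T,\mathsf F$ for $\mathsf{flip}_1,\mathsf{flip}_0$, and call $\mathsf{flip}_p$ a *coin* when $0<p<1$. A circuit is *coin-free* if it contains no coin. It is *deterministic* if it contains neither a coin nor $\mathsf{norm}$.

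We describe deterministic circuits by Boolean and real *terms*:
$$\varphi::=b\mid\mathsf T\mid\mathsf F\mid\neg\varphi\mid\varphi\wedge\varphi,
\qquad\quad
t::=x\mid0\mid1\mid t+t\mid k\,t\mid\mathsf{if}(\varphi,t,t).$$
A tuple of terms over a list of variables stands for the circuit that copies each input as often as it occurs, discards unused inputs, and applies the indicated gates. Boolean terms contain no real variables.

If $t$ is a tuple of terms over variables $w,z$, where $z$ is a list of $r$ real variables, we write
$$\nu z.\,t:=(\mathsf{id}\otimes\mathsf{norm}^{\otimes r});t$$
for the circuit with inputs $w$ that samples $z$ and returns $t$.

## 4 Semantics

Interpret $\mathsf B$ as $\mathbb B$ and $\mathsf R$ as $\mathbb R$. The generator $\mathsf{flip}_p$ returns $\mathsf T$ with probability $p$, and $\mathsf{norm}$ has distribution $\mathcal N(0,1)$. Every other generator denotes the function suggested by its name. In particular, $\mathsf{if}(b,x,y)$ is $x$ when $b=\mathsf T$ and $y$ otherwise.

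This assignment extends to a symmetric monoidal functor $[\![-]\!]$ into $\mathsf{Stoch}$. Boolean circuits denote kernels between finite sets, and Gaussian circuits denote Gaussian maps. Two circuits are *equivalent* when they denote the same kernel.

## 5 Equational Theory

The theory $\mathsf{CGM}$ of [13, Section 5] is defined relative to its two fragments. That is, it includes the following rules.

- **(Bool)** Equivalent Boolean circuits are equal.
- **(Gauss)** Equivalent Gaussian circuits are equal.

Equational presentations of these rules are given in [9] and [11], respectively. The rules subsume the comonoid, copying and discarding axioms A–D of [13].

The remaining axioms concern $\mathsf{if}$. We state them in linear notation, following their description in [13]. Each occurrence of $c$, $d$ or $\mathsf{flip}$ is a separate copy of that circuit, and $c,d$ range over circuits with real inputs and outputs.

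$$
\begin{array}{ll}
\text{E1}&\mathsf{if}(b,\mathsf{if}(b,x,y),z)=\mathsf{if}(b,x,z)=\mathsf{if}(b,x,\mathsf{if}(b,y,z))\\
\text{E2}&\mathsf{if}(\mathsf T,x,y)=x,\qquad\mathsf{if}(\mathsf F,x,y)=y\\
\text{E3}&\mathsf{if}(a,\mathsf{if}(b,x,y),\mathsf{if}(b,z,w))=\mathsf{if}(b,\mathsf{if}(a,x,z),\mathsf{if}(a,y,w))\\
\text{E4}&\nu z.\,\mathsf{if}(b,c(z,x),d(z,y))=\nu z\,z'.\,\mathsf{if}(b,c(z,x),d(z',y))\\
\text{E5}&\mathsf{if}_m;c=(\mathsf{id}_{\mathsf B}\otimes c\otimes c);\mathsf{if}_n\qquad(c:\mathsf R^m\to\mathsf R^n)\\
\text{E6}&\mathsf{if}(\neg b,x,y)=\mathsf{if}(b,y,x)\\
\text{E7}&\mathsf{if}(a\wedge b,x,y)=\mathsf{if}(a,\mathsf{if}(b,x,y),y)\\
\text{E8}&\mathsf{if}(b,x,x)=x\\
\text{E9}&\mathsf{if};\mathsf{del}_{\mathsf R}=\mathsf{del}_{\mathsf{BRR}}\\
\text{E10}&\mathsf{if}(\mathsf{flip}_q,\mathsf{if}(\mathsf{flip}_p,x,y),z)=\mathsf{if}(\mathsf{flip}_{pq},x,\mathsf{if}(\mathsf{flip}_{\tilde q},y,z))
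\end{array}
$$

In E10, $pq\ne1$ and $\tilde q=q(1-p)/(1-pq)$.

**Theorem 2 (Soundness).** *Circuits that are equal in $\mathsf{CGM}$ are equivalent.*

Completeness needs only part of the theory. Let $\mathsf{CGM}_0$ consist of (Bool), (Gauss), E2, E6–E9, and the instances of E5 in which $c$ is $\mathsf{copy}_{\mathsf R}$, $+$, a scalar, or $\mathsf{norm}$. We write $\approx$ for derivable equality in $\mathsf{CGM}_0$. The last of these instances reads
$$\mathsf{del}_{\mathsf B};\mathsf{norm}\ \approx\ (\mathsf{id}_{\mathsf B}\otimes\mathsf{norm}\otimes\mathsf{norm});\mathsf{if}.\tag{N}$$
It says that a sample may be replaced by a choice between two fresh samples. In $\mathsf{CGM}$ it also follows from E4 and E8.

The next lemma justifies calculating with terms.

**Lemma 3.** *Modulo $\approx$, deterministic circuits form a cartesian category. Thus every deterministic circuit is equal to a tuple of terms, composition is substitution, and $\approx$ is a congruence on terms that is closed under substitution.*

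Generators without inputs can be slid to the left of a diagram by the laws of SMCs. Hence every coin-free circuit is equal to one of the form $\nu z.\,t$.

## 6 Completeness

We first treat coin-free circuits with real outputs. The starting point is that a term may be split on any Boolean variable.

**Lemma 4 (Expansion of terms).** *For every real term $t$ and Boolean variable $b$,*
$$t\approx\mathsf{if}\big(b,\ t[\mathsf T/b],\ t[\mathsf F/b]\big).$$

Equation (N) extends this to circuits that sample Gaussian noise. For a circuit $h$ and a tuple $u$ of truth values, let $h_u$ be the result of plugging $u$ into the first Boolean inputs of $h$.

**Lemma 5 (Expansion of circuits).** *For every word $v$ and coin-free circuit $h:\mathsf Bv\to\mathsf R^n$,*
$$h\approx\big(\mathsf{id}_{\mathsf B}\otimes(\mathsf{copy}_v;(h_{\mathsf T}\otimes h_{\mathsf F}))\big);\mathsf{if}_n.$$

So $h$ is determined, up to $\approx$, by $h_{\mathsf T}$ and $h_{\mathsf F}$. Once all Boolean inputs are fixed, only a Gaussian circuit is left.

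**Proposition 6 (Coin-free completeness).**

*(a) Every coin-free circuit $\mathsf R^m\to\mathsf R^n$ is equal, modulo $\approx$, to a Gaussian circuit.*

*(b) If $h,h':\mathsf B^k\mathsf R^m\to\mathsf R^n$ are coin-free and equivalent, then $h\approx h'$.*

We now turn to arbitrary circuits. No Boolean wire depends on a real one, so all coins can be gathered in a Boolean circuit that runs first.

**Lemma 7 (Factorisation).** *For every $c:\mathsf B^p\mathsf R^m\to\mathsf B^q\mathsf R^n$ there are a Boolean circuit $\beta:\mathsf B^p\to\mathsf B^q\mathsf B^k$ and a coin-free circuit $h:\mathsf B^k\mathsf R^m\to\mathsf R^n$ such that*
$$c\approx(\beta\otimes\mathsf{id}_{\mathsf R^m});(\mathsf{id}_{\mathsf B^q}\otimes h).$$

It remains to give two circuits the same second factor.

**Definition 8.** The *selector* of Gaussian circuits $g_1,\dots,g_N:\mathsf R^m\to\mathsf R^n$ is the coin-free circuit $S:\mathsf B^N\mathsf R^m\to\mathsf R^n$ that sends a copy of $x$ to each $g_i$ and returns
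$$S(b_1,\dots,b_N,x)=\sum_{i=1}^N\mathsf{if}\big(b_i,g_i(x),0\big).$$

Let $e_i\in\mathbb B^N$ be the tuple that is true in position $i$ only. Then $[\![S_{e_i}]\!]=[\![g_i]\!]$.

**Theorem 9 (Completeness).** *For any two circuits $c,c'$ of the same type, $[\![c]\!]=[\![c']\!]$ implies $c\approx c'$. In particular, $c$ and $c'$ are equal in $\mathsf{CGM}$.*

*Proof.* Wire permutations are invertible, so we may assume that the type is $\mathsf B^p\mathsf R^m\to\mathsf B^q\mathsf R^n$. Lemma 7 factors $c$ through $\beta,h$ and $c'$ through $\beta',h'$.

*A common selector.* Fix all Boolean inputs of $h$ or of $h'$. By Proposition 6(a) and soundness, each of the finitely many resulting circuits $h_u$, $h'_{u'}$ is equivalent to a Gaussian circuit. Choose pairwise inequivalent Gaussian circuits $g_1,\dots,g_N$ representing all of them, and let $S$ be their selector.

Define $\rho:\mathbb B^k\to\mathbb B^N$ by $\rho(u)=e_i$ when $[\![h_u]\!]=[\![g_i]\!]$. Like every Boolean function, $\rho$ is computed by a deterministic Boolean circuit, which we also call $\rho$. The circuits $h$ and $(\rho\otimes\mathsf{id});S$ are coin-free and equivalent, so they are equal by Proposition 6(b). Put $\alpha=\beta;(\mathsf{id}_{\mathsf B^q}\otimes\rho)$, and define $\alpha'$ from $\beta',h'$ in the same way. Then
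$$c\approx(\alpha\otimes\mathsf{id});(\mathsf{id}\otimes S),\qquad c'\approx(\alpha'\otimes\mathsf{id});(\mathsf{id}\otimes S).\tag{1}$$
Both $\alpha$ and $\alpha'$ are Boolean circuits $\mathsf B^p\to\mathsf B^q\mathsf B^N$ whose outputs are supported on $\mathbb B^q\times\{e_1,\dots,e_N\}$.

*Comparing the Boolean parts.* Fix $a\in\mathbb B^p$ and $b\in\mathbb B^q$, and evaluate $[\![c]\!]=[\![c']\!]$ on $\{b\}\times Y$ at input $(a,x)$. By (1) and soundness, for all $x$ and $Y$,
$$\sum_i[\![\alpha]\!](b,e_i\mid a)\,[\![g_i]\!](Y\mid x)=\sum_i[\![\alpha']\!](b,e_i\mid a)\,[\![g_i]\!](Y\mid x).$$
By Proposition 1 the coefficients agree. All other output probabilities of $\alpha$ and $\alpha'$ are zero, so $[\![\alpha]\!]=[\![\alpha']\!]$. Now (Bool) gives $\alpha\approx\alpha'$, and (1) gives $c\approx c'$. ∎

Every axiom of $\mathsf{CGM}$ is sound, so Theorem 9 applies to it.

**Corollary 10.** *Axioms E1, E3, E4, E10 and all instances of E5 are derivable in $\mathsf{CGM}_0$.*

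**Example 11.** For the two sides of E10, the selector chooses among the three projections $\mathsf R^3\to\mathsf R$. Both $\alpha$ and $\alpha'$ return $e_1,e_2,e_3$ with probabilities $pq$, $q(1-p)$, $1-q$. Reassociating a convex sum is thus a single use of (Bool).

## 7 Conclusions

Completeness of $\mathsf{CGM}$ follows from a Shannon expansion and the linear independence of Gaussian maps. The proof never orders components or divides by a probability, so repeated components and null events need no special treatment.

The argument also indicates what an extension would require. For another source of noise, the analogue of Proposition 1 must hold for all kernels expressible in the continuous fragment, including those built with addition. This is a real restriction. If $E_\lambda$ is the exponential law of rate $\lambda$ and $*$ is convolution, then $E_1=\frac12E_2+\frac12(E_1*E_2)$. A primitive for conditioning would raise a different problem: real observations could then influence Boolean values, and Lemma 7 would need a replacement.

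## A Appendix to Section 2

*Proof of Proposition 1.* Suppose that some coefficient is nonzero, and delete the terms whose coefficient is zero. Let $\gamma_i$ have parameters $A_i,\mu_i,\Sigma_i$. Integrating $y\mapsto e^{\theta^\top y}$ gives, for all $x$ and $\theta$,
$$\sum_i\lambda_ie^{P_i(x,\theta)}=0,\qquad P_i(x,\theta)=\theta^\top(A_ix+\mu_i)+\tfrac12\theta^\top\Sigma_i\theta.$$
The polynomial $P_i$ determines the parameters of $\gamma_i$, so the $P_i$ are pairwise distinct. Choose a point $(x,\theta)$ at which the nonzero polynomial $\prod_{i<j}(P_i-P_j)$ does not vanish.

The polynomials $Q_i(s)=P_i(x,s\theta)$ agree at $s=0$ and are pairwise different at $s=1$. Their pairwise differences are therefore nonconstant and tend to $\pm\infty$ as $s\to\infty$. Let $Q_j$ be the one that is eventually largest. Dividing $\sum_i\lambda_ie^{Q_i(s)}=0$ by $e^{Q_j(s)}$ and letting $s\to\infty$ gives $\lambda_j=0$, a contradiction. ∎

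## B Appendix to Section 5

*Proof of Theorem 2.* By functoriality it suffices to check the axioms.

- (Bool) and (Gauss) are sound by definition.
- E1–E3 and E6–E9 are identities between functions, checked on each value of the guards.
- In E4 and E5, fix the guard. The unselected branch has total mass one and its output is discarded, so both sides denote the kernel of the selected branch.
- Both sides of E10 denote $pq\,\delta_x+q(1-p)\,\delta_y+(1-q)\,\delta_z$. ∎

*Proof of Lemma 3.* Fox's theorem [5] states that an SMC is cartesian if its objects carry commutative comonoid structures, compatible with $\otimes$, for which every morphism is a homomorphism.

The comonoid laws are instances of (Bool) and (Gauss). So are the homomorphism laws for the deterministic Boolean and Gaussian generators. For $\mathsf{if}$, the homomorphism laws are E5 at $\mathsf{copy}_{\mathsf R}$ and E9. Homomorphisms are closed under both compositions, so the theorem applies. The remaining assertions are the usual description of morphisms into a product by their components [7]. ∎

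## C Appendix to Section 6

*Proof of Lemma 4.* Define the *mask* $\varphi\cdot t:=\mathsf{if}(\varphi,t,0)$. We have
$$\mathsf{if}(\varphi,s,t)\approx\varphi\cdot s+(\neg\varphi)\cdot t,\tag{2}$$
$$\varphi\cdot(s+t)\approx\varphi\cdot s+\varphi\cdot t,\qquad\varphi\cdot(k\,t)\approx k\,(\varphi\cdot t),\tag{3}$$
$$\varphi\cdot(\psi\cdot t)\approx(\varphi\wedge\psi)\cdot t.\tag{4}$$
For (2), write the branches as $s+0$ and $0+t$, then apply E5 at $+$ and E6. The equations (3) are E5 at $+$ and at $k$, using $0+0\approx0\approx k\,0$. Equation (4) is E7 with $y=0$.

Let $(\ell,\tau)$ be either $(b,\mathsf T)$ or $(\neg b,\mathsf F)$, and let a prime denote substitution of $\tau$ for $b$. We claim that
$$\ell\cdot t\approx\ell\cdot t'.\tag{5}$$
By (2), we may assume that every conditional in $t$ is a mask. We argue by induction on such terms.

- If $t$ is a real variable or a constant, then $t'=t$.
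- Sums and scalar multiples follow from (3).
- Let $t=\varphi\cdot s$. By (Bool), $\ell\wedge\varphi\approx\varphi'\wedge\ell\approx\ell\wedge\varphi'$. Hence (4) and the induction hypothesis give
$$\ell\cdot(\varphi\cdot s)\approx\varphi'\cdot(\ell\cdot s)\approx\varphi'\cdot(\ell\cdot s')\approx\ell\cdot(\varphi'\cdot s').$$

This proves (5). Applying E8, (2), (5) and (2) in turn,
$$t\approx\mathsf{if}(b,t,t)\approx b\cdot t+(\neg b)\cdot t\approx b\cdot t[\mathsf T/b]+(\neg b)\cdot t[\mathsf F/b]\approx\mathsf{if}(b,t[\mathsf T/b],t[\mathsf F/b]).\qquad∎$$

*Proof of Lemma 5.* Write $h\approx\nu z.\,t(b,w,z)$, where $w$ lists the inputs of type $v$. For each sample in $z$, use the counit law to create a discarded copy of $b$, and apply (N) to that copy and that sample. This gives
$$h\approx\nu z^1z^0.\ t\big(b,w,\mathsf{if}(b,z^1,z^0)\big),$$
where $z^1,z^0$ are fresh lists of the same length as $z$. Apply Lemma 4 to each component of the body and simplify by E2:
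$$h\approx\nu z^1z^0.\ \mathsf{if}\big(b,\ t(\mathsf T,w,z^1),\ t(\mathsf F,w,z^0)\big).$$
Now $z^1$ is used only in the first branch and $z^0$ only in the second. Slide each group of samples along its wires into its branch. The branches become $\nu z^1.\,t(\mathsf T,w,z^1)\approx h_{\mathsf T}$ and $\nu z^0.\,t(\mathsf F,w,z^0)\approx h_{\mathsf F}$, each receiving a copy of $w$. ∎

*Proof of Proposition 6.* (a) Write the circuit as $\nu z.\,t$. There are no Boolean variables, so every guard in $t$ is a closed term, equal to $\mathsf T$ or $\mathsf F$ by (Bool). Axiom E2 then removes all conditionals and leaves a Gaussian circuit.

(b) We use induction on $k$. For $k=0$, apply (a), soundness and (Gauss). For $k>0$, the circuits $h_{\mathsf T},h'_{\mathsf T}$ are coin-free and equivalent, as are $h_{\mathsf F},h'_{\mathsf F}$. By induction, $h_{\mathsf T}\approx h'_{\mathsf T}$ and $h_{\mathsf F}\approx h'_{\mathsf F}$. Lemma 5 gives $h\approx h'$. ∎

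*Proof of Lemma 7.* Let $a,x$ be the Boolean and real inputs of $c$. Slide all coins and all occurrences of $\mathsf{norm}$ to the left, and call their outputs $u$ and $z$, respectively. The remaining circuit is deterministic. By Lemma 3 it is equal to a tuple of terms
$$\big(\varphi(a,u),\ t(a,u,x,z)\big),$$
since Boolean terms contain no real variables. Let $\beta$ toss the coins $u$ and return $(\varphi(a,u),a,u)$. Let $h$ be $\nu z.\,t(a,u,x,z)$, with inputs $a,u,x$. By Lemma 3 and the laws of SMCs, $(\beta\otimes\mathsf{id});(\mathsf{id}\otimes h)\approx c$. ∎
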